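\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Gx}{G_{x0}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{The Order of the Monster from the Moments of its Axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute by hand the order of the Monster, the group of automorphisms of the Griess algebra generated by $2^{1+24}_+.\Co_1$ and a triality element. The required moments of the axes, of degree at most four, are determined by restriction to a $24$-dimensional subalgebra. Combined with Sakuma's theorem on pairs of axes, they give two linear equations for the number of axes and the number of axes orthogonal to a given one. No computer and no enumeration of orbits on the axes is needed. The same argument shows that the Monster is the full automorphism group of the Griess algebra, and it gives the order of the Baby Monster.
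\end{abstract}

\section{Introduction}

This paper gives a determination of the order of the Monster $\M$ that can be checked with pencil and paper.

\smallskip
Fischer and Griess found evidence for this group in 1973, and the value
\[
2^{46}\cdot3^{20}\cdot5^9\cdot7^6\cdot11^2\cdot13^3\cdot17\cdot19\cdot23\cdot29\cdot31\cdot41\cdot47\cdot59\cdot71
\]
was known before the group was shown to exist. Griess~\cite{Gr} constructed it by means of a commutative algebra $\B$, which is also the degree-two part of the Moonshine module $V^\natural$~\cite{FLM}. In Conway's version~\cite{Co} of the construction one writes down a group $\Gx$ of shape $2^{1+24}_+.\Co_1$ and an element $\tau$ of order three, and puts
\[
\M=\langle \Gx,\tau\rangle\subseteq\Aut(\B).
\]
The order cannot be read off from this definition.

\smallskip
Griess, Meierfrankenfeld and Segev~\cite[Cor.~3.7.3]{GMS} obtain it by adding up nine suborbit lengths. This requires prior knowledge of the Baby Monster and of several other large sporadic groups. Carnahan~\cite{Ca} finds the order of $\Aut(V^\natural)$ up to a power of $11$, using orbifold theory and Monstrous Moonshine. H\"ohn and Seysen~\cite{HS} derive the order from Conway's construction alone. They split two sets of idempotents into $12$ and $10$ orbits, refine these into $251$ and $59$ suborbits, and follow the action of $\tau$ on them by machine computation in dimension $196884$.

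\paragraph{A strategy for computing the order by hand.}
Let $N$ be the number of axes in $\B$, and let $n$ be the number of axes orthogonal to a fixed axis $a$. As in~\cite{HS}, the order will be obtained in the form
\[
|\M|=N\cdot n\cdot|2^{1+23}.\Co_2|.
\]
We find $N$ and $n$ by averaging.

By a theorem of Sakuma~\cite{Sa}, an axis $b$ can be in only nine positions relative to $a$. They are told apart by two scalar products $x$ and $y$, of degrees one and two in $b$. We show that the mean over all $b$ of each of the functions $x,\dots,x^4,y,xy,x^2y$ is determined by the spectrum of multiplication by $a$. The point is that the relevant invariant polynomials are controlled by their values on diagonal $24\times24$ matrices, where $M_{24}$ forces them to be symmetric functions.

Two combinations of these functions and the constants vanish in six of the nine positions. The other three positions are taken by $1$, $n$ and $94208\,n$ axes. This leads to the equations
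\[
784\,n=6117943\,\frac N\Delta,\qquad 2\,(n+1913625)=15607\,\frac N\Delta,
\]
where $\Delta=7\cdot11\cdot13^2\cdot29\cdot41\cdot59\cdot71$, and these determine $N$ and $n$.

\smallskip
We assume Conway's construction, standard facts about the Leech lattice, and Sakuma's theorem, which applies through the identification of $\B$ with $V^\natural_2$. Sakuma's theorem is the one ingredient not needed for the count in~\cite{HS}. It is proved by hand, concerns algebras of dimension at most eight, and says nothing about the number of axes.

The nine positions go back to Norton; see~\cite{Co}. Recovering a distribution of scalar products from its moments is the method of Delsarte, Goethals and Seidel~\cite{DGS} and of Venkov~\cite{Ve}. The scarcity of Monster invariants of low degree underlies the trace formulae of Norton~\cite{No} and Matsuo~\cite{Ma} and the conformal designs of H\"ohn~\cite{Ho}. There it is known from the character table of the Monster or from Moonshine. Here the part we need is proved directly from the construction.

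\paragraph{Outline.}
Section~\ref{sec:construction} recalls the construction and studies the stabilizer of an axis. Section~\ref{sec:invariants} treats invariants of degree at most four. In Section~\ref{sec:count} we compute the moments and count the axes. Section~\ref{sec:order} contains the orders of the Monster and the Baby Monster. The appendix gives a short proof of the known fact that $\Gx$ is the full centralizer of its central involution.

\section{The Monster and its axes}\label{sec:construction}

\subsection{Conway's construction}

\paragraph{The Leech lattice.}
Let $\Lambda\subset\R^{24}$ be the Leech lattice in its usual coordinates, with scalar product $\langle\,,\rangle$ and orthonormal basis $e_1,\dots,e_{24}$. The norm of a lattice vector means its squared length, and the vectors of norm $4$ are called \emph{minimal}. They span $\Lambda$. We use the following facts; see~\cite[Ch.~10, 11]{CS} and~\cite{Atlas}.

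The group $\Co_0=\Aut(\Lambda)$ contains the sign changes on the words of the Golay code and the $5$-transitive group $M_{24}$. The latter is transitive on octads, and the stabilizer of an octad induces $A_8$ on it. The octads disjoint from a given one are the hyperplanes of an affine space on the remaining $16$ points.

The group $\Co_0$ is transitive on the vectors of norm $8$, and on the pairs of minimal vectors with a given scalar product. It is irreducible on the traceless symmetric matrices. A minimal vector $\lambda$ has scalar product $1$ with exactly $47104$ minimal vectors. Its stabilizer $\Co_2$ has order $2^{18}\cdot3^6\cdot5^3\cdot7\cdot11\cdot23$. This group is irreducible on $\lambda^\perp$, on the $275$-dimensional space of traceless symmetric tensors on $\lambda^\perp$, and on the $22$-dimensional section $\lambda^\perp/\langle\lambda\rangle$ of $\Lambda/2\Lambda$.

\paragraph{The representation.}
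The following description is taken from~\cite[\S\S1--12]{Co}; see also~\cite{Se}. We work over $\R$, divide Conway's basis vectors by $4$, and rescale the form.

The group $\Gx$ has an extraspecial normal subgroup $Q\cong2^{1+24}_+$ with centre $\langle z\rangle$. We have $\Gx/Q=\Co_1$ and $Q/\langle z\rangle=\Lambda/2\Lambda$, and commutators in $Q$ are given by the scalar product modulo $2$. An element $s\in Q$ is \emph{short} if it maps to the class of a minimal vector $\pm\lambda_s$. The short elements are involutions and form one class in $\Gx$.

The algebra $(\B,*)$ is commutative of dimension $196884$. It carries a positive definite form with $(u*v,w)=(u,v*w)$, and $\Aut(\B)$ denotes the group preserving both the product and the form. The eigenspaces of $z$ are
\[
\B^+=S\oplus\bigoplus\R X_s,\qquad \B^-=W\otimes\R^{24}.
\]
Here $S$ is the space of symmetric $24\times24$ matrices, on which $\Gx$ acts through $\Co_0/\{\pm1\}$. The vectors $X_s$ are indexed by the short elements and satisfy $X_{sz}=-X_s$ and $X_s^g=X_{s^g}$ for $g\in\Gx$. The group $Q$ acts on $\B^-$ through its faithful irreducible module $W$ of dimension $2^{12}$. Each $g\in\Gx$ acts there as $g_1\otimes g_2$, where $g_2\in\Co_0$ lifts the image of $g$ in $\Co_1$.

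The unit matrix is the identity $\one$ of $\B$. The summands of $\B^+$ are orthogonal, and for $A,B\in S$ we have $(A,B)=2\tr AB$, $(X_s,X_s)=2$ and
\[
A*B=\tfrac12(AB+BA),\qquad A*X_s=\tfrac14\langle\lambda_s,A\lambda_s\rangle X_s,\qquad X_s*X_s=\tfrac14\lambda_s\lambda_s^T .
\]
The product $X_s*X_{s'}$ is $\frac14X_{ss'}$ if $\langle\lambda_s,\lambda_{s'}\rangle=\pm2$, and zero if this scalar product is $0$ or $\pm1$.

\paragraph{Triality.}
There is an involution $x_\Omega\in Q$ mapping to the class of $\sqrt8\,e_1$. For $k\ne l$ there is a short element $x_{kl}$ belonging to $\sqrt2(e_k-e_l)$, and $x_{kl}x_\Omega$ belongs to $\sqrt2(e_k+e_l)$. Denote the corresponding basis vectors by $X_{kl}$ and $X_{kl}^+$. Put $E_{k}=e_ke_k^T$ and $Z_{kl}=e_ke_l^T+e_le_k^T$, and let $D\subset S$ be the space of diagonal matrices. We need only these properties of $\tau\in\Aut(\B)$:
\begin{itemize}
\item it permutes $z$, $x_\Omega$, $zx_\Omega$ cyclically and commutes with each $x_{kl}$;
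\item it fixes $D$ pointwise and permutes $Z_{kl}$, $X_{kl}-X^+_{kl}$, $X_{kl}+X^+_{kl}$ cyclically.
\end{itemize}

\subsection{Axes and pairs of axes}

From now on $G$ is any group with $\M\subseteq G\subseteq\Aut(\B)$. For short $s$ put
\[
a_s=\tfrac18\lambda_s\lambda_s^T-\tfrac12X_s .
\]
These vectors are idempotents with $(a_s,a_s)=(a_s,\one)=1$ and $(a_s,a_{sz})=0$. They lie in a single $G$-orbit, whose elements we call the \emph{axes}. The four axes belonging to $\sqrt2(e_k\pm e_l)$ add up to $E_k+E_l$. Hence $\one$ is a sum of $48$ axes.

We fix $r=x_{12}$, $\lambda=\lambda_r$ and $a=a_r$. Let $K$ be the stabilizer of $a$ in $G$, and let $H\cong2^{1+23}.\Co_2$ be the centralizer of $r$ in $\Gx$. Then $H\subseteq K$. Since $4a=E_1+E_2-Z_{12}-2X_{12}$, we also have $\tau\in K$.

The first lemma is well known; compare~\cite[App.~6]{Co} and~\cite[\S2.1]{HS}. We write $\ad u$ for multiplication by $u$.

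\begin{Lemma}\label{lem:spectrum}
There is an orthogonal decomposition $\B=\langle\one,a\rangle\oplus U_0\oplus U_{1/4}\oplus U_{1/32}$ such that $\ad a$ acts on $U_\theta$ as the scalar $\theta$. The spaces $U_0$, $U_{1/4}$, $U_{1/32}$ have dimensions $96255$, $4371$, $96256$, and $U_{1/32}$ is the $(-1)$-eigenspace of $r$.
\end{Lemma}

\begin{proof}
The product formulas give the following eigenvectors of $\ad a$, which span $\B^+$. We write $m=|\langle\lambda,\lambda_s\rangle|$.
\[
\begin{array}{c|l}
1&a\\
0&a_{rz};\quad A\in S\text{ with }A\lambda=0;\quad X_s\ (m=0);\quad X_s+X_{rs}\ (m=2)\\
1/4&\lambda\nu^T+\nu\lambda^T\text{ with }\nu\perp\lambda;\quad X_s-X_{rs}\ (m=2)\\
1/32&X_s\ (m=1)
\end{array}
\]
The involution $r$ negates the last row and fixes the others. Every character of the four-group $\langle z,x_\Omega\rangle$ is trivial on one of its involutions, so the three images of $\B^+$ under $\langle\tau\rangle$ span $\B$. As $\tau$ fixes $a$ and commutes with $r$, this proves everything but the dimensions.

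The elements $r$ and $rz$ are conjugate, so the eigenspaces $W_\pm$ of $r$ on $W$ have dimension $2048$. Thus $\dim U_{1/32}=47104+2048\cdot24=96256$. Since $\one$ is a sum of $48$ axes, $\tr\ad a=196884/48$. This gives the other two dimensions.
\end{proof}

For an axis $b$, let $t_b$ negate the $\frac1{32}$-eigenspace of $\ad b$ and fix its orthogonal complement. Then $t_{a_s}=s$ and $t_{b^g}=g^{-1}t_bg$ for $g\in G$. In particular $t_b\in G$.

\begin{Theorem}[Sakuma]\label{thm:sakuma}
Let $b$ and $c$ be axes. Then $(b,b^{t_c})=(c,c^{t_b})$, and the numbers $x=256\,(b,c)$ and $y=256\,(b,b^{t_c})$ form one of the columns of the table
\[
\begin{array}{c|ccccccccc}
\text{type}&1A&2A&2B&3A&3C&4A&4B&5A&6A\\\hline
x&256&32&0&13&4&8&4&6&5\\
y&256&256&256&13&4&0&32&6&13
\end{array}
\]
In type $5A$ the axes $b$ and $c$ are conjugate under $\langle t_b,t_c\rangle$.
\end{Theorem}

This is~\cite[Prop.~3.1, Lemma~4.1, \S4]{Sa}. It is proved there for Ising vectors in any real vertex operator algebra $V=\R\oplus V_2\oplus V_3\oplus\cdots$ whose invariant form is positive definite. The real form of $V^\natural$ is such an algebra, with $V_2\cong\B$~\cite[Ch.~10, 12]{FLM}. Our form is $16$ times the invariant form. If $b$ is an idempotent with $(b,b)=1$, then $2b$ is an Ising vector, and its Miyamoto involution~\cite{Mi} restricts to $t_b$.

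Distinct axes are unit vectors with scalar product at most $\frac18$, so there are finitely many. Let $N$ be their number, and let $n$ be the number of axes orthogonal to $a$.

\subsection{The stabilizer of an axis}

\begin{Lemma}\label{lem:irr}
The $K$-modules $U_0$, $U_{1/4}$ and $U_{1/32}$ are irreducible.
\end{Lemma}

\begin{proof}
The space $U_{1/32}\cap\B^+$ is the sum of the lines $\R X_s$ with $\langle\lambda,\lambda_s\rangle=1$. The group $H\cap Q$ acts on these lines by distinct characters, because $\lambda_s-\lambda$ has norm $6$ and so is not congruent to a minimal vector modulo $2\Lambda$. As $H$ permutes the lines transitively, it is irreducible on their sum. Now $z$ cannot act as $-1$ on a nonzero $K$-module, since $z$, $x_\Omega$, $zx_\Omega$ are conjugate in $K$ and have product $1$. Hence every nonzero $K$-submodule of $U_{1/32}$ contains $U_{1/32}\cap\B^+$, and $U_{1/32}$ is irreducible.

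Next let $U$ be a $K$-submodule of $U_0\oplus U_{1/4}$ on which $z$ acts trivially. We claim that $U=0$. The kernel of the action contains $z$, $r$ and $x_\Omega$. As $\Co_2$ is irreducible on $(H\cap Q)/\langle z,r\rangle$, the kernel contains $H\cap Q$. So the $K$-module $U'=U\oplus\langle\one,a\rangle$ lies in $S\oplus\R X_r=S\oplus\R a$. Under $\Co_2$ we have
\begin{equation}\label{eq:S}
S=\langle\one,\lambda\lambda^T\rangle\oplus S_{23}\oplus S_{275},
\end{equation}
where the last two summands are irreducible of the indicated dimensions. If $U\neq0$, then $U'\cap S$ is larger than $\R\one$, so it contains $\lambda\lambda^T$, $S_{23}$ or $S_{275}$. In each case it contains a matrix $A$ which is not diagonal. Then $A^\tau\in U'$ involves some $X^+_{kl}$, a contradiction.

It follows that every irreducible summand of $U_0\oplus U_{1/4}$ has nonzero intersection with
\[
(U_0\oplus U_{1/4})\cap\B^-=(W_+\otimes\lambda^\perp)\oplus(W_+\otimes\lambda).
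\]
Both terms on the right are irreducible under $H$, since $H\cap Q$ is absolutely irreducible on $W_+$ and $\Co_2$ is irreducible on $\lambda^\perp$. So $U_0\oplus U_{1/4}$ has at most two irreducible summands, and they must be $U_0$ and $U_{1/4}$.
\end{proof}

Comparing dimensions, we also see that
\begin{equation}\label{eq:minus}
U_0\cap\B^-=W_+\otimes\lambda^\perp,\qquad U_{1/4}\cap\B^-=W_+\otimes\lambda .
\end{equation}
The next result is due to Tits~\cite{Ti} and Conway~\cite[\S13]{Co}. A proof from the two lemmas above is given in the appendix.

\begin{Theorem}\label{thm:centralizer}
The centralizer of $z$ in $\Aut(\B)$ is $\Gx$.
\end{Theorem}

\begin{Proposition}\label{prop:pairs}
The group $G$ is transitive on ordered pairs of orthogonal axes, and $|G|=N\,n\,|H|$.
\end{Proposition}

\begin{proof}
Let $b$ be an axis orthogonal to $a$. Then $(a*b,b)=(a,b)=0$. As $\ad a$ is positive semidefinite, $a*b=0$. Thus $t_b\in K$, and $b=\frac1{47}(\one-a)+b_0$ with $b_0\in U_0$ and $(b_0,b_0)=\frac{46}{47}$.

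Let $c$ be any axis orthogonal to $a$, and let $b$ run through a $K$-orbit $Y$ of such axes. By Lemma~\ref{lem:irr} and Schur's lemma, $(b_0,c_0)$ has mean $0$ and mean square $(\frac{46}{47})^2/96255$. Put $x=256\,(b,c)=\frac{256}{47}+256\,(b_0,c_0)$. Then $(x-5)(x-8)$ has mean
\[
\frac1{47^2}\Bigl(\frac{(256\cdot46)^2}{96255}-21\cdot120\Bigr)<0 .
\]
So $5<x<8$ for some $b\in Y$. By Theorem~\ref{thm:sakuma} this pair has type $5A$, and $c$ is conjugate to $b$ under $\langle t_b,t_c\rangle\subseteq K$. Hence $c\in Y$, which proves transitivity.

An element fixing $a_r$ and $a_{rz}$ commutes with $r$ and $rz$. By Theorem~\ref{thm:centralizer}, the stabilizer of this pair is therefore $H$.
\end{proof}

\begin{Lemma}\label{lem:4A}
Exactly $94208\,n$ axes form a pair of type $4A$ with $a$.
\end{Lemma}

\begin{proof}
These are the axes $b$ for which $a^{t_b}$ is orthogonal to $a$. By Proposition~\ref{prop:pairs} it suffices to show that the equation $a^{t_b}=a_{rz}$ has $94208$ solutions $b$.

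Let $b$ be a solution. Then $(t_at_b)^2=r\cdot rz=z$. The axis $b'=b^{t_a}$ is orthogonal to $b$ by Theorem~\ref{thm:sakuma}, and $t_{b'}t_b=z$. Choose $g\in G$ taking $(a_r,a_{rz})$ to $(b',b)$. Then $z^g=z$, so $g\in\Gx$ and $b=a_s$ for some short $s$. Finally, $a^s=a_{rz}$ holds precisely when $\langle\lambda,\lambda_s\rangle=\pm1$, and there are $2\cdot47104$ such elements $s$.
\end{proof}

\section{Invariants of degree at most four}\label{sec:invariants}

The aim of this section is the following restriction principle.

\begin{Proposition}\label{prop:restrict}
Let $P$ be a homogeneous $G$-invariant polynomial on $\B$ of degree at most four. If $P$ vanishes on $D$, then its Hessian at $a$ is zero.
\end{Proposition}

We pass from $D$ to $S$ using the Conway group, and from $S$ to the vectors $X_s$ using triality.

\subsection{Quartic invariants of the Conway group}

The next lemma belongs to the theory of designs attached to the Leech lattice, where such statements are usually verified with characters; compare~\cite{Ba}. We give a direct proof.

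\begin{Lemma}\label{lem:conway}
A homogeneous quartic polynomial $P$ on $S$ that is invariant under $\Co_0$ is invariant under $O(24)$.
\end{Lemma}

\begin{proof}
View a monomial in the matrix entries as a graph with four edges on the $24$ coordinates, allowing loops and multiple edges. It is invariant under the Golay sign changes only if its vertices of odd degree form a Golay word. So either all degrees are even and at most four vertices occur, or the edges form a perfect matching of an octad. Write $P=P'+P''$ accordingly. By the $4$-transitivity of $M_{24}$, the polynomial $P'$ is invariant under all signed permutations. The monomials of $P''$ form one orbit under $M_{24}$, so they have a common coefficient $\kappa$.

Consider the vectors $v=(\pm2^{16},0^8)/\sqrt8$, supported on the complement of a fixed octad, with an even number of minus signs. They are lattice vectors of norm $8$. Hence $P(vv^T)$ is the same for all of them, and so is $P'(vv^T)$. On the other hand,
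\[
P''(vv^T)=105\,\kappa\sum_{O}\prod_{k\in O}v_k ,
\]
where $O$ runs through the octads. The sum is smaller for two minus signs than for none, because some octad in the support separates the two positions. Thus $\kappa=0$.

The stabilizer $\Gamma$ of $P$ in $O(24)$ therefore contains all signed permutations. In particular it contains the reflection in $\sqrt8\,e_k$, and hence that in its $\Co_0$-conjugate $v$. For $k$ in the support of $v$, the angle between these vectors has cosine $\pm\frac14$. The product of the two reflections is then a plane rotation of trace $-\frac74$. This is not an algebraic integer, so the rotation has infinite order, and the closed group $\Gamma$ has a nonzero Lie algebra. The signed permutations act irreducibly on $\mathfrak{so}(24)$. Hence $\Gamma=O(24)$.
\end{proof}

\subsection{The use of triality}

\begin{proof}[Proof of Proposition~\ref{prop:restrict}]
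We will show that
\begin{equation}\label{eq:vanish}
P\text{ vanishes on }S+\R X_r+\R X_s\quad\text{for every short }s.
\end{equation}
This is enough. Indeed, the Hessian at $a$ then vanishes on these subspaces. They contain $\langle\one,a\rangle$ as well as $E_3-E_4\in U_0$, $E_1-E_2\in U_{1/4}$ and, for suitable $s$, the vector $X_s\in U_{1/32}$. The Hessian is $K$-invariant, and the $U_\theta$ are nontrivial irreducible modules of different dimensions. So it is zero by Schur's lemma.

To prove~\eqref{eq:vanish} we may multiply $P(u)$ by a power of $(u,\one)$ and assume that the degree is four. Let $T$ be the associated symmetric $4$-linear form. If $\lambda_s\ne\pm\lambda_{s'}$, then $Q$ changes the signs of $X_s$ and $X_{s'}$ independently while fixing $S$. It therefore suffices to prove, for all $A\in S$ and all short $s$, that
\[
\text{(i) }T(A,A,A,A)=0,\qquad\text{(ii) }T(A,A,X_s,X_s)=0,\qquad\text{(iii) }T(X_r,X_r,X_s,X_s)=0 .
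\]
Statement (i) follows from Lemma~\ref{lem:conway}, since symmetric matrices are orthogonally diagonalizable.

For the other two, abbreviate $X=X_{12}$, $X^+=X^+_{12}$, $Z=Z_{12}$. Applying $\tau$ and $\tau^{-1}$ to $T(u,u,Z,Z)$ and adding gives the following rule. If $T(u,u,Z,Z)=0$ for all $u$ in a $\tau$-invariant subspace, then
\begin{equation}\label{eq:rule}
T(u,u,X,X)+T(u,u,X^+,X^+)=0
\end{equation}
for all $u$ in that subspace.

\smallskip
(ii) By (i), the rule applies to $D$. A Golay sign change affecting exactly one of the first two coordinates fixes $D$ and exchanges the two terms of~\eqref{eq:rule}. Hence the $\Co_2$-invariant quadratic form $A\mapsto T(A,A,X,X)$ on $S$ vanishes on $D$. The three summands in~\eqref{eq:S} are orthogonal for this form. It vanishes on the last two, because $E_1-E_2\in S_{23}$ and $E_3-E_4\in S_{275}$. It then vanishes on the first as well, because $D$ projects onto $\langle\one,\lambda\lambda^T\rangle$. This proves (ii) for $s=r$, and so for all $s$ by conjugation.

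\smallskip
(iii) By (i), (ii) and $Q$-invariance, $T(u,u,Z,Z)=0$ for all $u\in\B^+$. So the rule applies to the fixed space of $\langle z,x_\Omega\rangle$. This space contains $X_s$ whenever $\sqrt8\,\lambda_s$ has even coordinates. The number $T(X_{s'},X_{s'},X_s,X_s)$ depends only on $m=|\langle\lambda_{s'},\lambda_s\rangle|\in\{0,1,2,4\}$; call it $c_m$. Choose $\sqrt8\,\lambda_s$ of shape $(2^8,0^{16})$ or $(4^2,0^{22})$, beginning with $(0,0)$, $(2,0)$ or $(4,0)$. Then~\eqref{eq:rule} with $u=X_s$ gives $2c_0=0$, $2c_1=0$ and $2c_2=0$, respectively. With $u=X$ it gives $c_4+c_0=0$.
\end{proof}

\section{Counting the axes}\label{sec:count}

We can now find the two numbers in Proposition~\ref{prop:pairs}.

\begin{Proposition}\label{prop:count}
We have
\begin{align*}
N&=2^4\cdot3^7\cdot5^3\cdot7^4\cdot11\cdot13^2\cdot29\cdot41\cdot59\cdot71=97\,239\,461\,142\,009\,186\,000,\\
n&=3^7\cdot5^3\cdot7\cdot13\cdot17\cdot19\cdot31\cdot47=11\,707\,448\,673\,375 .
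\end{align*}
\end{Proposition}

\subsection{The moments}

Let $\E$ denote the mean over all axes $b$, and let $x,y$ be the numbers attached to the pair $(a,b)$ in Theorem~\ref{thm:sakuma}. It is convenient to use
\[
\xi=48\,(a,b)-1=\tfrac3{16}x-1,\qquad \eta=48-48\,(b,b^{t_a})=48-\tfrac3{16}y .
\]
Put
\[
\mu=\frac{47^2}{196883}=\frac{47}{4189},\qquad q=6929\cdot2233,\qquad
\Delta=4189\,q=7\cdot11\cdot13^2\cdot29\cdot41\cdot59\cdot71 .
\]

\begin{Lemma}\label{lem:moments}
We have $\E\,\xi=0$ and
\begin{align*}
\E\,\xi^2&=\mu,&\E\,\xi^3&=\frac{1058}{6929}\,\mu,&\E\,\xi^4&=\frac{1294935}{q}\,\mu,\\
\E\,\eta&=2^{12}\mu,&\E\,\xi\eta&=\frac{2^{11}\cdot23}{6929}\,\mu,&\E\,\xi^2\eta&=\frac{2^{11}\cdot351325}{q}\,\mu .
\end{align*}
\end{Lemma}

\begin{proof}
Write $\bar u$ for the projection of $u$ to $\one^\perp$, and put $u\circ v=\overline{u*v}$. Every axis $b$ satisfies $(\bar b,\bar b)=\frac{47}{48}$, $\bar b\circ\bar b=\frac{23}{24}\bar b$ and $(\bar a,\bar b)=\xi/48$. The operator $L\colon u\mapsto96\,\bar a\circ u$ on $\one^\perp$ has the eigenvalues $92$, $-2$, $22$, $1$ on $\R\bar a$, $U_0$, $U_{1/4}$, $U_{1/32}$. Lemma~\ref{lem:spectrum} gives
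\[
\tr L=0,\qquad\tr L^2=376\cdot6929,\qquad\tr(L^3+46L^2)=92\cdot376\cdot4813 .
\]

Let $\Pi_b$ and $\Pi$ be the orthogonal projections of $\one^\perp$ onto $\R\bar b$ and $U_{1/32}$. We have
\[
\tr\Pi_b=1,\qquad\tr(L\Pi_b)=\tfrac{92}{47}\xi,\qquad\tr(\Pi_a\Pi_b)=\xi^2/47^2,\qquad\tr(\Pi\,\Pi_b)=\eta/94 .
\]
The operators $R_j=\E(\xi^j\Pi_b)$ therefore satisfy
\begin{align}
\tr R_j&=\E\,\xi^j,&\tr(LR_j)&=\tfrac{92}{47}\,\E\,\xi^{j+1},\label{eq:in}\\
\E\,\xi^{j+2}&=47^2\tr(\Pi_aR_j),&\E\,\xi^j\eta&=94\tr(\Pi R_j).\label{eq:out}
\end{align}

For $k=2,3,4$ consider the $G$-invariant polynomial $P_k(u)=\E\,(\bar b,\bar u)^k$. Its Hessian at $a$, restricted to $\one^\perp$, is a nonzero multiple of $R_{k-2}$. On $D$ it is invariant under $M_{24}$, and hence symmetric in the diagonal entries. So on the traceless diagonal matrices it is a polynomial in the power sums of degrees $2$, $3$, $4$. It follows that $P_2$, $P_3$, $P_4$ agree on $D$ with linear combinations of the $G$-invariants
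\[
(\bar u,\bar u);\qquad(\bar u,\bar u\circ\bar u);\qquad(\bar u,\bar u)^2\ \text{ and }\ (\bar u\circ\bar u,\bar u\circ\bar u),
\]
respectively. The Hessians of these four polynomials at $a$ are multiples of $I$, $L$, $I+2\Pi_a$ and $L^2+46L$. Applying Proposition~\ref{prop:restrict} to the differences, we obtain constants with
\[
R_0=\delta I,\qquad R_1=\gamma L,\qquad R_2=\mu\Bigl(\alpha\,(I+2\Pi_a)+\frac{\beta}{376}\,(L^2+46L)\Bigr).
\]

We now use~\eqref{eq:in} to find the constants and~\eqref{eq:out} to read off the moments. Note that $94\dim U_{1/32}=2^{12}\cdot47^2$.

For $j=0$ we get $47^2\delta=\mu$ and $\E\,\xi=0$, and then the values of $\E\,\xi^2$ and $\E\,\eta$. For $j=1$ we get $47^2\gamma=23\mu/(2\cdot6929)$, and then the values of $\E\,\xi^3$ and $\E\,\xi\eta$. For $j=2$ the equations~\eqref{eq:in} read
\[
196885\,\alpha+6929\,\beta=1,\qquad2\,\alpha+4813\,\beta=\frac{1058}{47\cdot6929}.
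\]
Their unique solution is $\alpha=11029/(141q)$, $\beta=1468/(141q)$. Finally,~\eqref{eq:out} gives
\[
\E\,\xi^4=47^2\mu\bigl(3\alpha+\tfrac{1587}{47}\beta\bigr),\qquad
\E\,\xi^2\eta=2^{12}\cdot47^2\mu\bigl(\alpha+\tfrac18\beta\bigr),
\]
which are the stated values.
\end{proof}

\subsection{Two test functions}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Define
\begin{align*}
f_1&=(x-4)\bigl[(x-6)(x-13)(x-256)+(y-x)(9x+206)\bigr],\\
f_2&=(x-4)\bigl[(x-6)(x-13)(13x+256)-(y-x)(43x+106)\bigr].
\end{align*}
Both visibly vanish in types $3A$, $3C$, $4B$ and $5A$. The linear factors have been chosen so that they also vanish in types $2A$ and $6A$. The remaining values are listed below, with the numbers of axes $b$ from Lemma~\ref{lem:4A}.
\[
\begin{array}{c|ccc}
\text{type}&1A&2B&4A\\\hline
\text{number of axes}&1&n&94208\,n\\
f_1&0&-2^{17}&2^{10}\\
f_2&2^{12}\cdot7\cdot1913625&2^{12}\cdot7&0
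\end{array}
\]
Summing over all axes, we obtain
\begin{equation}\label{eq:sums}
N\,\E f_1=2^{10}\cdot120\cdot784\,n,\qquad N\,\E f_2=2^{12}\cdot7\,(n+1913625).
\end{equation}

In the variables $\xi$ and $\eta$ the two functions are
\begin{align*}
\tfrac{81}{2^{12}}f_1&=16\xi^4-800\xi^3+2103\xi^2+7156\xi+1645-\tfrac9{32}\eta\,(96\xi^2+532\xi+127),\\
\tfrac{81}{2^{11}}f_2&=416\xi^4+1664\xi^3-14334\xi^2-21061\xi-4345+\tfrac3{16}\eta\,(1376\xi^2+2356\xi+503).
\end{align*}
Insert the moments of Lemma~\ref{lem:moments} and collect terms by their denominators. This gives
\begin{align*}
\tfrac{81}{2^{12}}\,\E f_1&=1645-\mu\Bigl(144201+\frac{7894336}{6929}+\frac{19406148240}{q}\Bigr)=\frac{81\cdot30\cdot6117943}{\Delta},\\
\tfrac{81}{2^{11}}\,\E f_2&=-4345+\mu\Bigl(371970+\frac{22568704}{6929}+\frac{186173201760}{q}\Bigr)=\frac{81\cdot7\cdot15607}{\Delta}.
\end{align*}
Thus~\eqref{eq:sums} becomes
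\[
784\,n=6117943\,\frac N\Delta,\qquad2\,(n+1913625)=15607\,\frac N\Delta .
\]
Multiply the second equation by $392$ and subtract the first. Since $392\cdot15607=6117944$, we find
\[
N=784\cdot1913625\,\Delta,\qquad n=1913625\cdot6117943 .
\]
It remains to note that $1913625=3^7\cdot5^3\cdot7$ and $6117943=13\cdot17\cdot19\cdot31\cdot47$.
\end{proof}

\section{The order of the Monster}\label{sec:order}

\begin{Theorem}\label{thm:order}
The group $\M=\langle\Gx,\tau\rangle$ has order
\begin{gather*}
2^{46}\cdot3^{20}\cdot5^9\cdot7^6\cdot11^2\cdot13^3\cdot17\cdot19\cdot23\cdot29\cdot31\cdot41\cdot47\cdot59\cdot71\\
=808\,017\,424\,794\,512\,875\,886\,459\,904\,961\,710\,757\,005\,754\,368\,000\,000\,000 .
\end{gather*}
\end{Theorem}

\begin{proof}
Take $G=\M$ in Propositions~\ref{prop:pairs} and~\ref{prop:count}, and use
\[
|H|=2^{24}\,|\Co_2|=2^{42}\cdot3^6\cdot5^3\cdot7\cdot11\cdot23 .\qedhere
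\]
\end{proof}

The following theorem of Tits~\cite{Ti} needs no further work.

\begin{Corollary}
We have $\M=\Aut(\B)$.
\end{Corollary}

\begin{proof}
Taking $G=\Aut(\B)$ gives the same order.
\end{proof}

\begin{Corollary}
The Baby Monster $C_\M(r)/\langle r\rangle$ has order
\[
2^{41}\cdot3^{13}\cdot5^6\cdot7^2\cdot11\cdot13\cdot17\cdot19\cdot23\cdot31\cdot47 .
\]
\end{Corollary}

\begin{proof}
Since $|K|=n\,|H|$ and $K\subseteq C_\M(r)$, we need only show that $C_\M(r)$ fixes $a$. We use the averaging argument of~\cite[\S2.1]{HS}. Define $w\in\B$ by $(w,u)=\tr\bigl((1-r)\ad u\bigr)$. This vector is fixed by $C_\M(r)$, so it lies in $\langle\one,a\rangle$ by Lemma~\ref{lem:irr}. It is not a multiple of $\one$, because $(w,a)/(w,\one)=\frac1{32}\ne\frac1{48}$. Hence $a$ is fixed.
\end{proof}

\appendix
\section{The centralizer of the central involution}

We prove Theorem~\ref{thm:centralizer}, following the idea of Tits and Conway that $S$ can be recovered from $z$ by means of a trace form. Let $g\in\Aut(\B)$ commute with $z$. Then $g$ preserves the quadratic form
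\[
\Theta(u)=\tr\bigl((\ad u)^2|_{\B^-}\bigr)\qquad\text{on }\B^+\cap\one^\perp .
\]
Under $\Gx$ this space is the sum of the two irreducible modules $S\cap\one^\perp$ and $\bigoplus\R X_s$. By Lemma~\ref{lem:spectrum} and~\eqref{eq:minus}, the pair $(\ad a_r,\ad a_{rz})$ has the joint eigenvalues $(0,\frac1{32})$ and $(\frac1{32},0)$ on $\B^-$, each with multiplicity $47104$, and $(\frac14,\frac1{32})$ and $(\frac1{32},\frac14)$, each with multiplicity $2048$. Evaluating at $a_r+a_{rz}-\frac1{24}\one$ and at $a_r-a_{rz}$ shows that $\Theta(u)$ equals $128\,(u,u)$ on the first module and $144\,(u,u)$ on the second. Hence $g$ preserves $S$.

As an automorphism of the Jordan algebra $S$, the element $g$ is induced by some $h\in O(24)$. The lines $\R X_s$ are the joint eigenspaces of $\ad S$ on $\B^+\cap S^\perp$, with eigenvalues $\frac14\langle\lambda_s,A\lambda_s\rangle$. So $h$ permutes the minimal vectors and lies in $\Co_0$. After multiplying $g$ by an element of $\Gx$, we may assume that $g$ fixes $S$ pointwise.

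Then $X_s^g=\pm X_s$, so $a_s^g\in\{a_s,a_{sz}\}$ and $s^g\in\{s,sz\}$ for all short $s$. Thus $g$ normalizes $Q$ and is trivial on $Q/\langle z\rangle$. Such an automorphism of an extraspecial group is inner, so we may further assume that $g$ centralizes $Q$. Now $g$ fixes every $a_s$, hence all of $\B^+$, and it acts on $\B^-$ as $1\otimes h'$ with $h'$ orthogonal. By~\eqref{eq:minus} and its conjugates, every minimal vector is an eigenvector of $h'$. Two minimal vectors which are not orthogonal have the same eigenvalue, so $h'=\pm1$. Therefore $g\in\langle z\rangle$. \qed

\end{document}
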